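# A counting proof of the Hibi–Higashitani–Nagazawa theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Higashitani and Nagazawa proved that the inequalities of Stanley and Hibi characterize the δ-vectors of lattice polytopes of normalized volume at most 3. We give a short proof of both directions. Sufficiency comes from one family of simplices, whose lattice points are summed as geometric series. Necessity comes from Ehrhart reciprocity and two elementary counts, without the theorems of Stanley and Hibi. The same argument determines, in every volume, all δ-polynomials whose positive exponents form an arithmetic progression.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a $d$-dimensional lattice polytope, that is, a convex polytope with vertices in $\mathbb Z^d$. Put

$$
E(t)=\sum_{k\ge0}|kP\cap\mathbb Z^d|\,t^k,\qquad
E^\circ(t)=\sum_{k\ge1}|\operatorname{int}(kP)\cap\mathbb Z^d|\,t^k .
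$$

Ehrhart's theorem and Ehrhart–Macdonald reciprocity [4, Chapters 3–4] say that there is a polynomial $\delta(t)=\sum_{i=0}^d\delta_it^i$ such that, for $|t|<1$,

$$
E(t)=\frac{\delta(t)}{(1-t)^{d+1}},\qquad
E^\circ(t)=\frac{t^{d+1}\delta(1/t)}{(1-t)^{d+1}} . \tag{1}
$$

This is the only result we quote in the proofs. We call $\delta(t)$ the *δ-polynomial* of $P$ and $(\delta_0,\dots,\delta_d)$ its *δ-vector*. The number $V=\delta(1)$ is the *normalized volume*.

**Theorem 1** (Hibi–Higashitani–Nagazawa [8, Theorem 0.1]). *Let $d\ge3$. Let $(\delta_0,\dots,\delta_d)$ be a sequence of nonnegative integers with $\delta_0=1$, $\delta_1\ge\delta_d$ and $\sum_i\delta_i\le3$, and let $s=\max\{i:\delta_i\neq0\}$. The sequence is the δ-vector of a $d$-dimensional lattice polytope in $\mathbb R^d$ if and only if*

$$
\delta_0+\dots+\delta_i\le\delta_s+\dots+\delta_{s-i}\qquad(0\le i\le\lfloor s/2\rfloor), \tag{S}
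$$

$$
\delta_{d-1}+\dots+\delta_{d-i}\le\delta_2+\dots+\delta_{i+1}\qquad(1\le i\le\lfloor (d-1)/2\rfloor). \tag{H}
$$

### Previous proofs

For sufficiency I know three arguments.

* The original proof [8] uses five families of simplices. It evaluates a determinant for each, finds points in their fundamental parallelepipeds, and then raises the dimension by a separate lemma.
* Hibi, Higashitani and Li [7, §§4.1–4.2] derive a formula for the δ-polynomial of a simplex in Hermite normal form. They then solve the resulting equations with floor functions, separately for $V=2$ and $V=3$.
* Hibi and Tsuchiya [10] take Theorem 1 as known, but their §§3.1–3.2, read backwards, give the shortest of the three. One takes the subgroups of a torus generated by $(\frac12,\dots,\frac12)$ and by $(\frac13,\dots,\frac13,\frac23,\dots,\frac23)$. One then applies the Batyrev–Hofscheier correspondence between groups and simplices [2], the parallelepiped formula for δ, and the invariance of δ under lattice pyramids.

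These computations concern simplices. For necessity, which concerns all polytopes, [8] quotes (S) from Stanley's work on Cohen–Macaulay domains [12] and (H) from Hibi [6]. Later proofs of these inequalities use triangulations [13, 1].

### What is new

The starting point is that a sequence of at most two numbers is an arithmetic progression. Theorem 1 therefore reduces to the cases $V=2,3$ of the following statement, which is no harder to prove for all $V$.

**Theorem 2.** *Let $d\ge1$, $V\ge2$, $c\ge0$ and $p$ be integers with $p+c\ge1$, where we take $c=0$ if $V=2$. Then*

$$
\delta(t)=1+\sum_{j=1}^{V-1}t^{\,p+cj} \tag{2}
$$

*is the δ-polynomial of a $d$-dimensional lattice polytope in $\mathbb R^d$ if and only if*

$$
p\ge0\qquad\text{and}\qquad 2p+Vc\le d+1 . \tag{3}
$$

The resulting proof of Theorem 1 is simpler in both directions.

* **Sufficiency** (§2) is one computation from the definition of $E(t)$, valid for all volumes and dimensions. It needs no determinants, normal forms, groups, parallelepiped formula or pyramids.
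* **Necessity** (§3) uses only (1), translation by an interior point, and the fact that a $d$-polytope has at least $d+1$ facets. It needs no commutative algebra or triangulations, and it treats simplices and other polytopes alike.

Section 4 checks that (3) is equivalent to (S) and (H) under the hypotheses of Theorem 1. A reader who quotes (S) and (H), as [8] does, can skip §3.

The contribution is the argument, and its ingredients have precedents. For $V\le3$ our simplices are necessarily equivalent to those classified in [10]. Translation by an interior point is the elementary form of embedding a ring in its canonical module, as in [12]. The facet count is the standard lower bound for the second Ehrhart coefficient; see [3, 5]. The translation in §4 is a variant of one in [11].

Some further cases of Theorem 2 are known. For example, $V=4$ is covered by [7], $c\le1$ is covered by [9], and simplices with $p=0$ are studied in [14]. I do not know a reference for the general statement.

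## 2. Proof of Theorem 2: sufficiency

Assume (3) and put $q=p+Vc-1$. Then $p,q\ge0$ and $p+q\le d$. Choose $a\in\mathbb Z^d$ with $p$ entries equal to $1$, with $q$ entries equal to $-1$, and with all other entries $0$.

On $\mathbb R^d\times\mathbb R$ consider the linear form

$$
h(x,z)=x_1+\dots+x_d+cz .
$$

It equals $1$ on each of the linearly independent vectors

$$
(e_1,0),\ \dots,\ (e_d,0),\ (a,V).
$$

Let $P$ be their convex hull. For each integer $k$, forgetting $x_1$ identifies the hyperplane $h=k$ with $\mathbb R^d$ and its integer points with $\mathbb Z^d$. So we may regard $P$ as a lattice $d$-simplex in $\mathbb R^d$.

The cone spanned by these vectors is given by $z\ge0$ and $x_i\ge a_iz/V$ for all $i$. Its slice $h=k$ is $kP$. Summing $t^{h(x,z)}$ over the integer points of the cone, first over each $x_i$, gives

$$
E(t)=\sum_{z\ge0}t^{cz}\prod_{i=1}^d\frac{t^{\lceil a_iz/V\rceil}}{1-t}
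=\frac1{(1-t)^d}\sum_{z\ge0}t^{f(z)},
$$

where $f(z)=cz+p\lceil z/V\rceil-q\lfloor z/V\rfloor$. We have

$$
f(0)=0,\qquad f(j)=p+cj\quad(0<j<V),\qquad f(z+V)=f(z)+1 .
$$

Hence $\sum_{z\ge0}t^{f(z)}=\delta(t)/(1-t)$ with $\delta(t)$ as in (2), and $P$ has the required δ-polynomial. ∎

## 3. Proof of Theorem 2: necessity

Let $P$ be any $d$-dimensional lattice polytope with δ-polynomial (2). Put $n=\deg\delta=p+c(V-1)$, and let $0<t<1$.

**Interior points give $p\ge0$.** By (1), the series $E^\circ$ starts in degree $\ell=d+1-n$, so $\ell P$ has an interior lattice point $w$. Since $w+kP\subset\operatorname{int}((k+\ell)P)$ for all $k\ge0$, we get $E^\circ(t)\ge t^\ell E(t)$. By (1) and (2), this says

$$
0\le t^n\delta(1/t)-\delta(t)=(1-t^p)\sum_{j=1}^{V-2}t^{cj}.
$$

Thus $p\ge0$ if $V\ge3$. If $V=2$, then $p=p+c\ge1$ by hypothesis.

**Boundary points give $2p+Vc\le d+1$.** In each facet $F$ of $P$ choose $d$ affinely independent vertices. Their combinations with positive integer coefficients of sum $k$ are distinct lattice points in the relative interior of $kF$. The number of these combinations has generating function $t^d/(1-t)^d$. There are at least $d+1$ facets, and their relative interiors are disjoint, so

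$$
E(t)-E^\circ(t)\ge\frac{(d+1)\,t^d}{(1-t)^d}.
$$

By (1), this says

$$
\sum_i\delta_i\,\frac{t^i-t^{d+1-i}}{1-t}\ge(d+1)\,t^d .
$$

Letting $t\to1$ gives $\sum_i\delta_i(d+1-2i)\ge d+1$. Therefore

$$
(V-1)(d+1)\ \ge\ 2\sum_i i\,\delta_i\ =\ (V-1)(2p+Vc),
$$

and we divide by $V-1$. ∎

## 4. Proof of Theorem 1

Let $V=\sum_i\delta_i$. If $V=1$, then (S) and (H) hold trivially, and the standard simplex has the required series $E(t)=(1-t)^{-d-1}$.

Otherwise $\delta(t)=1+t^m+t^n$ with $1\le m\le n$, or $\delta(t)=1+t^m$, in which case we put $n=m$. In both cases $\delta(t)$ has the form (2) with

$$
c=n-m,\qquad p=2m-n,\qquad 2p+Vc=m+n .
$$

By Theorem 2, the sequence is a δ-vector in dimension $d$ exactly when $n\le2m$ and $m+n\le d+1$. It remains to match these two conditions with (S) and (H).

**(S) is equivalent to $n\le2m$.** If $n>2m$, then (S) at $i=m$ reads $2\le1$. Suppose $n\le2m$. For $i<m$ the left side of (S) is $1\le\delta_n$. The only other possible index is $i=m=n/2$, where both sides equal $2$.

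**If $n\le2m$, then (H) is equivalent to $m+n\le d+1$.** If $m=1$, then $n\le2$ and both statements hold. Indeed, $m+n\le3\le d+1$, and the left side of (H) is at most $\delta_2$ because $d-i\ge2$.

If $m\ge2$, then $\delta_d\le\delta_1=0$, so $2\le m\le n\le d-1$. Count the positive exponents of $\delta(t)$ with multiplicity. Then (H) says that those which are at least $d-i$ are no more numerous than those which are at most $i+1$.

* If $m+n\le d+1$, the reflection $e\mapsto m+n-e$ permutes the positive exponents and sends the first kind to the second. So (H) holds.
* If $m+n>d+1$, take $i=d-n$. This index lies in the range of (H), since $n\le d-1$ and $2n>d+1$. The exponent $n$ is of the first kind, and none is of the second because $m>i+1$. So (H) fails. ∎
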